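\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{spt}
\DeclareMathOperator{\fint}{fine-int}

\begin{document}
\title{The full Cartan property when $p=1$ in metric spaces
\footnote{{\it Keywords\,}: metric measure space, fine topology, Cartan property, superminimizer, Newton-Sobolev function, strict subset}}
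\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Cartan property for $p=1$ at every point of a complete metric space with a doubling measure and a Poincar\'e inequality: if a set is $1$-thin at a point outside it, then a single $1$-superminimizer tends to infinity along the set and vanishes in a fine neighborhood of the point. For any $K>1$, one can instead use a $K$-quasisuperminimizer of Newton-Sobolev class. We show that the value $K=1$ is attained in $\R^n$, but not in $\R^n$ with a suitable continuous weight. As an application, we solve a problem of Lahti on the variational $1$-capacity.
\end{abstract}

\section{Introduction}

The Cartan property connects thin sets with superharmonic functions. For $1<p<\infty$ it says that if $A$ is $p$-thin at $x\in\overline A\setminus A$, then some $p$-superharmonic function $u$ satisfies $\lim_{A\ni y\to x}u(y)>u(x)$. In complete metric spaces with a doubling measure and a Poincar\'e inequality, which is also our setting, this is due to Bj\"orn--Bj\"orn--Latvala \cite{BBL}.

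For $p=1$ the relevant functions are $1$-superminimizers, which in general are only of bounded variation; definitions are given in Section \ref{sec:prelis}. Lahti \cite{L-WC} proved a \emph{weak} Cartan property, in which two $1$-superminimizers are used to cover the thin set. He obtained a version with one superminimizer when the point $x$ has positive capacity \cite[Proposition 5.10]{L-WC}, a hypothesis that holds at no point of $\R^n$, $n\ge 2$. The same restriction appears in the recent nonlocal theory of Lahti--Li--Nguyen \cite{LLN}. By giving up the superminimizing property, Lahti was able to use one function of Newton-Sobolev class at every point.

\begin{theorem}[{\cite[Theorem 3.11]{L-NC}}]\label{thm:old}
Suppose that $A\subset X$ is $1$-thin at $x\notin A$. One can find $R>0$, open sets $G\subset V$, and $\eta\in N_0^{1,1}(V)$ with values in $[0,1]$, such that $G\supset A\cap B(x,R)$, $\eta=1$ on $G$, $V$ is $1$-thin at $x$, and $r\Vert\eta\Vert_{N^{1,1}(B(x,r))}/\mu(B(x,r))\to 0$ as $r\to 0$.
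\end{theorem}

Ideally, one function would be a superminimizer, belong to $N^{1,1}(X)$, and tend to infinity along $A$. The next two theorems determine how much of this is possible.

\begin{theorem}\label{thm:main}
Suppose that $A\subset X$ is $1$-thin at $x\notin A$, and let $\Om\ni x$ be a bounded open set with $\mu(X\setminus\Om)>0$. Then there is a nonnegative $u\in\BV(X)$ such that
\begin{enumerate}[{\rm (i)}]
\item for each $j\in\N$ there is $r>0$ such that $u^\wedge\ge j$ in a neighborhood of $A\cap B(x,r)$, so that $\lim_{A\ni y\to x}u^\wedge(y)=\infty$ if $x\in\overline A$;
\item $u^\vee(x)=0$, and $\{u^\vee>0\}$ is $1$-thin at $x$;
\item $\displaystyle\lim_{r\to 0}\frac{1}{\mu(B(x,r))}\left(\int_{B(x,r)}u\,d\mu+r\Vert Du\Vert(B(x,r))\right)=0$.
\end{enumerate}
In addition, any one of the following can be required.
\begin{enumerate}[{\rm (a)}]
\item $u$ is a $1$-superminimizer in $\Om$.
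\item $u\in N^{1,1}(X)$ and $u$ is a $K$-quasisuperminimizer in $\Om$, where $K>1$ is prescribed.
\item If $X$ is the unweighted $\R^n$, $n\ge 2$: $u\in N^{1,1}(\R^n)$ and $u$ is a $1$-superminimizer in all of $\R^n$.
\end{enumerate}
In {\rm (b)} and {\rm (c)} we have $u=u^\vee$, and {\rm (iii)} holds also with $g_u\,d\mu$ in place of $\Vert Du\Vert$.
\end{theorem}

Part (a) is the full Cartan property for $p=1$, and parts (b) and (c) strengthen Theorem \ref{thm:old}. The range $K>1$ in (b) is optimal.

\begin{theorem}\label{thm:counter}
Let $n\ge 2$. There is a continuous weight $\omega\colon\R^n\to[1/2,1]$ such that in the space $(\R^n,|\cdot|,\omega\,dx)$, every $1$-superminimizer $u\in N^{1,1}_{\loc}(\Om)$ in an open set $\Om$ is a.e. equal to a locally constant function.
\end{theorem}

In this space the set $A=\bigcup_{j\ge 2}B(2^{-j}e_1,4^{-j})$ is $1$-thin at the origin, and no Newton-Sobolev $1$-superminimizer satisfies (i) and (ii).

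Our estimates apply simultaneously at all points where the capacity density of a set is uniformly small. This enables us to solve the open problem posed in \cite[Section 4]{L-NC}. The corresponding statement for the metric topology is \cite[Theorem 4.6]{L-ZB}.

\begin{theorem}\label{thm:outer}
For all $D\subset X$ and $A\subset\fint D$,
\[
\rcapa_1(A,D)=\inf\{\rcapa_1(V,D):\,V\textrm{ is $1$-finely open},\ A\subset V\subset D\}.
\]
\end{theorem}

The proof in \cite{L-WC} splits the thin set between two families of annuli, so that the weak Harnack inequality can be applied in the gaps. We solve one obstacle problem, and show in Section \ref{sec:potentials} that small density of a level set of the solution is inherited from each scale to the next. In Section \ref{sec:cartan} we apply this to an obstacle supplied by Theorem \ref{thm:old}, and prove (a) and (b). Part (c) and Theorem \ref{thm:counter} are proved in Section \ref{sec:sobolev}, and Theorem \ref{thm:outer} in Section \ref{sec:strict}.

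\section{Preliminaries}\label{sec:prelis}

In this section we fix the notation and list the known results that we use. We refer to \cite{BB} for Newton-Sobolev spaces and capacities, and to \cite{M} for $\BV$ functions.

We assume that $(X,d,\mu)$ is a complete metric space with at least two points, and that $\mu$ is a Borel regular measure with $0<\mu(2B)\le C_d\mu(B)<\infty$ for all open balls $B=B(x,r)$; here $aB:=B(x,ar)$. A Borel function $g\ge 0$ is an upper gradient of $v$ if $|v(x)-v(y)|\le\int_\gamma g\,ds$ for every nonconstant rectifiable curve $\gamma$ with end points $x,y$. We also assume the $(1,1)$-Poincar\'e inequality
\[
\frac{1}{\mu(B)}\int_B|v-v_B|\,d\mu\le \frac{C_Pr}{\mu(\lambda B)}\int_{\lambda B}g\,d\mu
\]
for all such pairs with $v\in L^1_{\loc}(X)$, where $v_B$ is the mean value and $\lambda\ge 1$. The letter $C$ stands for constants depending only on $C_d$, $C_P$, and $\lambda$.

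The space $N^{1,1}(X)$ consists of the everywhere defined integrable functions $v$ that have an integrable upper gradient. It is normed by $\int_X(|v|+g_v)\,d\mu$, where $g_v$ is the minimal $1$-weak upper gradient. The functions that vanish outside $D\subset X$ form the subspace $N_0^{1,1}(D)$. The capacities are
\begin{align*}
\capa_1(A)&:=\inf\{\Vert v\Vert_{N^{1,1}(X)}:\,v\ge 1\textrm{ on }A\},\\
\rcapa_1(A,D)&:=\inf\left\{\int_Xg_v\,d\mu:\,v\in N_0^{1,1}(D),\ v\ge 1\textrm{ on }A\right\}.
\end{align*}
We write q.e. for ``outside a set $N$ with $\capa_1(N)=0$''. Changing a function on such a set does not affect its $N^{1,1}$-norm, and a sequence converging in $N^{1,1}(X)$ has a subsequence converging q.e. By \cite[Theorems 4.3 and 5.1]{HaKi}, $\capa_1(N)=0$ if and only if $N$ has codimension one Hausdorff measure zero, that is, $N$ can be covered by balls $B(x_i,r_i)$ with $\sup_i r_i$ and $\sum_i\mu(B(x_i,r_i))/r_i$ arbitrarily small.

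For an open set $O$, the total variation $\Vert Dv\Vert(O)$ is the infimum of the numbers $\liminf_i\int_Og_{v_i}\,d\mu$ over sequences $v_i\in\Lip_{\loc}(O)$ converging to $v$ in $L^1_{\loc}(O)$. It is lower semicontinuous under $L^1_{\loc}$-convergence, and extends to a Radon measure when it is finite. The class $\BV(O)$ consists of the $v\in L^1(O)$ with $\Vert Dv\Vert(O)<\infty$, and $P(E,\cdot):=\Vert D\chi_E\Vert$. A subscript $c$ indicates compact support.

\begin{definition}
Let $K\ge 1$ and let $\Om$ be open. A function $u\in\BV_{\loc}(\Om)$ is a \emph{$K$-quasisuperminimizer} in $\Om$ if
\[
\Vert Du\Vert(\supp\varphi)\le K\Vert D(u+\varphi)\Vert(\supp\varphi)\quad\textrm{for all nonnegative }\varphi\in\BV_c(\Om).
\]
If $K=1$, it is called a \emph{$1$-superminimizer}.
\end{definition}

The Poincar\'e inequality carries over to total variations. Hence, if $v\in L^1_{\loc}(X)$ vanishes on a set $Z\subset B=B(x,r)$ of positive measure, then
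\begin{equation}\label{eq:poincare}
\int_B|v|\,d\mu\le Cr\frac{\mu(B)}{\mu(Z)}\Vert Dv\Vert(\lambda B).
\end{equation}
Moreover, there is $q=q(C_d)>1$ such that if $r<\frac14\diam X$ and $v\in\BV(X)$ vanishes outside $B=B(x,r)$, then
\begin{equation}\label{eq:sobolev}
\left(\frac{1}{\mu(B)}\int_B|v|^q\,d\mu\right)^{1/q}\le Cr\frac{\Vert Dv\Vert(X)}{\mu(B)};
\end{equation}
see \cite[Theorem 5.51]{BB} and \cite[Section 2]{L-WC}.

We denote the measure density and the capacity density by
\[
m_E(x,r):=\frac{\mu(E\cap B(x,r))}{\mu(B(x,r))},\qquad
\theta_A(x,r):=r\frac{\rcapa_1(A\cap B(x,r),B(x,2r))}{\mu(B(x,r))}.
\]
Let $I_E$ be the set of points where $E$ has density one. The approximate limit $v^\vee(x)$ is the infimum of those $t$ for which $\{v>t\}$ has density zero at $x$, and $v^\wedge:=-(-v)^\vee$.

A set $A$ is \emph{$1$-thin} at $x$ if $\theta_A(x,r)\to 0$ as $r\to 0$. A set is \emph{$1$-finely open} if its complement is $1$-thin at each of its points. These sets form a topology \cite{L-FC}, with interior $\fint A$ and closure $\overline A^1$. By \cite[Corollary 3.5]{L-Fed},
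\begin{equation}\label{eq:closure}
x\notin\overline A^1\quad\textrm{if and only if}\quad x\notin A\textrm{ and $A$ is $1$-thin at }x.
\end{equation}
By \eqref{eq:sobolev}, a set that is $1$-thin at $x$ has density zero there. Thus for measurable $E$,
\begin{equation}\label{eq:densityzero}
E\textrm{ has density zero at every point outside }\overline{I_E}^1.
\end{equation}
Every $v\in N^{1,1}(X)$ is finite and $1$-finely continuous q.e., by \cite[Theorem 5.29]{BB} and \cite[Theorem 5.1]{L-NC}. In particular, $v=v^\vee$ q.e.

We will treat two settings at once:
\[
\F=\BV(X),\ \ \nu_v:=\Vert Dv\Vert,\qquad\textrm{or}\qquad \F=N^{1,1}(X),\ \ d\nu_v:=g_v\,d\mu.
\]
In both, $\nu_v$ is subadditive and homogeneous in $v$, it is local on open sets, and $\Vert Dv\Vert\le\nu_v$. For $0\le s<t$ we define the \emph{slice}
\[
v^{s,t}:=\min\{1,(v-s)_+/(t-s)\}.
\]
The coarea formula, respectively the locality of minimal weak upper gradients, gives
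\begin{equation}\label{eq:slices}
\nu_v=\nu_{\min\{v,s\}}+(t-s)\nu_{v^{s,t}}+\nu_{(v-t)_+}.
\end{equation}
For Lipschitz $\zeta\colon X\to[0,1]$ we have the Leibniz rule
\begin{equation}\label{eq:leibniz}
\nu_{\zeta v}(X)\le\int_X\zeta\,d\nu_v+\int_X|v|g_\zeta\,d\mu,
\end{equation}
see \cite[Lemma 3.2]{HKLS} and \cite[Theorem 2.15]{BB}.

\section{Potentials}\label{sec:potentials}

In this section we isolate the two properties of solutions of obstacle problems that we need, and derive the main estimate from the first of them.

\begin{definition}
Let $\Om$ be open, $\psi\colon X\to[0,1]$, and $K\ge 1$. A nonnegative $u\in\F$ is a \emph{$K$-potential} of $\psi$ in $\Om$ if each slice $z=u^{s,t}$, $0\le s<t\le 1$, has the following properties.
\begin{enumerate}[(P1)]
\item If $\zeta\colon X\to[0,1]$ is Lipschitz, $0\le f\in N_0^{1,1}(\Om)$, and $f\ge\zeta$ on $\{\psi>s\}$, then
\[
\nu_{\zeta z}(X)\le 4\int_{\{u>s\}}g_\zeta\,d\mu+4\int_Xg_f\,d\mu.
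\]
\item If $O\subset\Om$ is open and $0\le\varphi\in\BV_c(O)$, then $\nu_z(O)\le K\Vert D(z+\varphi)\Vert(O)$.
\end{enumerate}
\end{definition}

Note that the inequality $u\ge\psi$ is not part of the definition.

\begin{lemma}\label{lem:P2}
Let $0\le\eps<1$ and $z\in\F$. Suppose that $\nu_z(X)\le\nu_{z+h}(X)+\eps\nu_h(X)$ for all nonnegative $h\in\F$ with compact support in $\Om$. Then $z$ satisfies {\rm (P2)} with $K=(1+\eps)/(1-\eps)$.
\end{lemma}

\begin{proof}
If $h\ge 0$ has compact support in $O$, locality and the inequality $\nu_h\le\nu_z+\nu_{z+h}$ give $\nu_z(O)\le K\nu_{z+h}(O)$. This settles the case $\F=\BV(X)$.

Let $\F=N^{1,1}(X)$. Choose $v_i\in\Lip_{\loc}(O)$ with $v_i\to z+\varphi$ in $L^1_{\loc}(O)$ and $\int_Og_{v_i}\,d\mu\to\Vert D(z+\varphi)\Vert(O)$. Let $\tau>0$, take $\zeta\in\Lip_c(O)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\supp\varphi$, and put $h_i:=\zeta(v_i+\tau-z)_+$. Then $z+h_i=(1-\zeta)z+\zeta\max\{v_i+\tau,z\}$, and so by \cite[Lemma 2.18]{BB},
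\[
g_{z+h_i}\le(1-\zeta)g_z+g_{v_i}+\zeta g_z\chi_{\{v_i+\tau<z\}}+g_\zeta(v_i+\tau-z)_+\quad\textrm{a.e. in }O.
\]
Since $\varphi\ge 0$, we have $\mu(\{v_i+\tau<z\}\cap\supp\zeta)\to 0$. Also, $g_\zeta\varphi=0$ a.e. Therefore
\[
K^{-1}\nu_z(O)\le\int_O(1-\zeta)g_z\,d\mu+\Vert D(z+\varphi)\Vert(O)+\tau\int_Og_\zeta\,d\mu.
\]
Let first $\tau\to 0$ and then $\zeta\uparrow\chi_O$.
\end{proof}

The $\BV$ case of the next result uses the obstacle problem of \cite{L-WC}. In $N^{1,1}(X)$ there need not be a minimizer, and we use Ekeland's principle \cite{Ek} instead. This is a classical way of producing quasiminimizers, see \cite{MS}.

\begin{proposition}\label{prop:existence}
Let $\Om$ be a bounded open set with $\mu(X\setminus\Om)>0$, and let $\psi\colon X\to[0,1]$ vanish outside a compact subset of $\Om$. Suppose that $\F=\BV(X)$ and $K=1$, or that $\F=N^{1,1}(X)$ and $K>1$. Then $\psi$ has a $K$-potential $u$ in $\Om$ such that $u\ge\psi$ on $X$ and $u=0$ on $X\setminus\Om$ (a.e. in the first case and q.e. in the second).
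\end{proposition}

\begin{proof}
Let $\mathcal K$ be the class of $v\in\F$ such that $v\ge\psi$ on $X$ and $v=0$ on $X\setminus\Om$, in the stated sense. It contains a Lipschitz function. We first find $u\in\mathcal K$ such that
\begin{equation}\label{eq:ekeland}
\nu_u(X)\le\nu_v(X)+\eps\nu_{v-u}(X)\quad\textrm{for all }v\in\mathcal K,
\end{equation}
where $0\le\eps\le1/2$ and $(1+\eps)/(1-\eps)\le K$. By \eqref{eq:poincare}, applied in a large ball, $\nu_v(X)$ controls $\Vert v\Vert_{L^1(X)}$ for functions vanishing outside $\Om$. In the $\BV$ case, compactness \cite[Theorem 3.7]{M} and lower semicontinuity now give \eqref{eq:ekeland} with $\eps=0$. In the other case, $\mathcal K$ modulo equality q.e. is complete in the metric $\nu_{v-w}(X)$, and $v\mapsto\nu_v(X)$ is continuous and nonnegative. Hence Ekeland's principle gives \eqref{eq:ekeland} for any prescribed $\eps>0$.

Let $z=u^{s,t}$, and suppose that $w\in\F$ vanishes outside $\Om$ and $w\ge\psi^{s,t}$. Then
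\[
v:=u+(t-s)(w-z)=\min\{u,s\}+(t-s)w+(u-t)_+
\]
belongs to $\mathcal K$. From \eqref{eq:ekeland} and \eqref{eq:slices} we get
\begin{equation}\label{eq:ekelandslice}
\nu_z(X)\le\nu_w(X)+\eps\nu_{w-z}(X).
\end{equation}
Thus (P2) follows from Lemma \ref{lem:P2}. Given $\zeta$ and $f$ as in (P1), let $w:=(1-\zeta)z+f$. This is an admissible choice, because $w\ge z$ on $\{\psi>s\}$ and $\psi^{s,t}=0$ elsewhere. Put
\begin{equation}\label{eq:YZ}
Y:=\int_{\{u>s\}}g_\zeta\,d\mu+\int_Xg_f\,d\mu,\qquad Z:=\int_X\zeta\,d\nu_z.
\end{equation}
By \eqref{eq:leibniz}, $\nu_w(X)\le\nu_z(X)-Z+Y$ and $\nu_{w-z}(X)\le Z+Y$. Hence \eqref{eq:ekelandslice} yields $(1-\eps)Z\le(1+\eps)Y$, and so $\nu_{\zeta z}(X)\le Z+Y\le 4Y$.
\end{proof}

The following criterion for thinness is a standard consequence of the boxing argument of \cite{KKST}; compare \cite{L-FC,L-WC}.

\begin{lemma}\label{lem:boxing}
Let $E$ be measurable. If $m_E(x,r)$ and $rP(E,B(x,r))/\mu(B(x,r))$ tend to zero as $r\to 0$, then $x\notin\overline{I_E}^1$.
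\end{lemma}

\begin{proof}
If $r$ is small, every $y\in I_E\cap B(x,r)$ satisfies $m_E(y,r/(10\lambda))\le Cm_E(x,2r)\le 1/2$. By halving the radius repeatedly we find $\rho\le r/(10\lambda)$ with $m_E(y,\rho)\le1/2<m_E(y,\rho/2)$. Then \eqref{eq:poincare} gives
\[
\mu(B(y,\rho))\le 2C_d\mu(E\cap B(y,\rho))\le C\rho P(E,B(y,\lambda\rho)).
\]
From these balls we select countably many $B_i=B(y_i,\rho_i)$ such that the $\lambda B_i$ are disjoint and the $5\lambda B_i$ cover $I_E\cap B(x,r)$. Since $10\lambda B_i\subset B(x,2r)$, Lipschitz cutoff functions show that
\[
\rcapa_1(I_E\cap B(x,r),B(x,2r))\le C\sum_i\frac{\mu(B_i)}{\rho_i}\le CP(E,B(x,2r)).
\]
Thus $I_E$ is $1$-thin at $x\notin I_E$, and \eqref{eq:closure} applies.
\end{proof}

Now we prove the main estimate, by an iteration of De Giorgi type that runs over all dyadic scales.

\begin{proposition}\label{prop:decay}
There is $\delta=\delta(C_d,C_P,\lambda)>0$ with the following property. Let $u$ be a $K$-potential of $\psi$ in $\Om$, let $0\le s<t\le 1$, and put $E:=\{u>s\}$ and $S:=\{\psi>s\}$. Suppose that $B(x,R)\subset\Om$, $R<\frac18\diam X$, and
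\[
M:=\max\Big\{m_E(x,R),\ \sup_{0<r\le R}\theta_S(x,r)\Big\}\le\delta.
\]
Then
\begin{equation}\label{eq:decay}
m_E(x,r)+r\frac{\nu_{u^{s,t}}(B(x,r))}{\mu(B(x,r))}\le CM\quad\textrm{for }0<r\le R/2.
\end{equation}
If moreover $S$ is $1$-thin at $x$, then the left-hand side tends to zero as $r\to0$, and $x\notin\overline{I_E}^1$.
\end{proposition}

\begin{proof}
Abbreviate $m(r):=m_E(x,r)$ and $\theta(r):=\theta_S(x,r)$. For $r\le R$, let $\zeta:=\min\{1,(2-2d(\cdot,x)/r)_+\}$. If $0\le h\le 1$ is a test function for $\rcapa_1(S\cap B(x,r),B(x,2r))$, then $f:=\zeta h$ can be used in (P1), and $\int_Xg_f\,d\mu\le C\int_Xg_h\,d\mu$ by \eqref{eq:leibniz} and \eqref{eq:sobolev}. Hence
\begin{equation}\label{eq:cacc}
r\frac{\nu_{\zeta u^{s,t}}(X)}{\mu(B(x,r))}\le C(m(r)+\theta(r))\quad\textrm{for every }t\in(s,1].
\end{equation}
As $t\downarrow s$, we have $\zeta u^{s,t}\to\zeta\chi_E$ in $L^1(X)$, and so
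\begin{equation}\label{eq:caccset}
r\frac{\Vert D(\zeta\chi_E)\Vert(X)}{\mu(B(x,r))}\le C(m(r)+\theta(r)).
\end{equation}
Since $\zeta=1$ in $B(x,r/2)$, the Sobolev inequality \eqref{eq:sobolev} gives
\[
m(r/2)\le C_1(m(r)+\theta(r))^q
\]
with $C_1=C_1(C_d,C_P,\lambda)$. Choose $\delta$ so that $C_1(2\delta)^{q-1}\le1/2$, and let $r_k:=2^{-k}R$. By induction,
\[
m(r_{k+1})\le\tfrac12(m(r_k)+\theta(r_k))\le M\quad\textrm{for }k=0,1,\ldots.
\]
By doubling, $m(r)\le C_dM$ for all $r\le R$, and \eqref{eq:decay} follows from \eqref{eq:cacc}.

If $\theta(r)\to0$, the recursion gives $\limsup_km(r_k)\le\frac12\limsup_km(r_k)$, so that $m(r)\to 0$. Then the right-hand sides of \eqref{eq:cacc} and \eqref{eq:caccset} tend to zero, and the remaining claims follow with the help of Lemma \ref{lem:boxing}.
\end{proof}

\section{The Cartan property}\label{sec:cartan}

In this section we construct the function of Theorem \ref{thm:main} by stacking slices of a potential. The first lemma is only needed when $x$ has positive capacity, but the proof covers all points.

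\begin{lemma}\label{lem:shrink}
If $S$ is $1$-thin at $x\notin S$, then $\rcapa_1(S\cap B(x,\rho),B(x,2\rho))\to0$ as $\rho\to0$.
\end{lemma}

\begin{proof}
Let $\eta$ be given by Theorem \ref{thm:old} for the set $S$. For small $\rho$, we have $\eta=1$ on $S\cap B(x,\rho)$, while $\eta$ vanishes on at least half of $B(x,2\rho)$ in measure. Multiplying $\eta$ by a cutoff function and using \eqref{eq:poincare}, we see that the capacity in question is at most
\[
\int_{B(x,2\rho)}\left(g_\eta+\frac{\eta}{\rho}\right)d\mu\le C\int_{B(x,2\lambda\rho)}g_\eta\,d\mu.
\]
This tends to zero because $\mu(\{x\})=0$, see \cite[Corollary 3.9]{BB}.
\end{proof}

Let $A$ be $1$-thin at $x\notin A$, and let $\Om\ni x$ be any open set. We fix $R$, $G$, $V$, and $\eta$ as in Theorem \ref{thm:old}, and decrease $R$ so that $B(x,2R)\subset\Om$ and $R<\frac18\diam X$. Note that $x\notin V$, since $V$ is open and $1$-thin at $x$. Our obstacle is
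\begin{equation}\label{eq:obstacle}
\psi:=(1-d(\cdot,x)/R)_+\,\chi_V.
\end{equation}

\begin{proposition}\label{prop:stack}
Let $v\in\F$ be a $K$-potential of \eqref{eq:obstacle} in $\Om$, with $v\ge\psi$ a.e. in $G$ and $\mu(\{v=0\})>0$. Then there is a nonnegative $K$-quasisuperminimizer $u\in\F$ in $\Om$ that satisfies {\rm (i)--(iii)} of Theorem \ref{thm:main}, with $\nu_u$ in place of $\Vert Du\Vert$ in {\rm (iii)}.
\end{proposition}

\begin{proof}
For $0<s<1$, let $E_s:=\{v>s\}$ and $S_s:=\{\psi>s\}=V\cap B(x,(1-s)R)$. Let $M(s)$ be the corresponding number in Proposition \ref{prop:decay}, and let $c(s):=\rcapa_1(S_s,\Om)$. We claim that
\begin{equation}\label{eq:small}
c(s)\to 0,\quad\mu(E_s)\to0,\quad\textrm{and}\quad M(s)\to0\quad\textrm{as }s\uparrow1.
\end{equation}
The first limit follows from Lemma \ref{lem:shrink}. By (P1) with $\zeta\equiv1$,
\begin{equation}\label{eq:total}
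\nu_{v^{s,t}}(X)\le4c(s).
\end{equation}
Taking $t=1$ and letting $s\uparrow1$, we get $P(\{v\ge1\},X)=0$. As $\mu(\{v=0\})>0$, \eqref{eq:poincare} implies that $\mu(\{v\ge1\})=0$, which gives the second limit. Finally, if $0<r_0<R$ and $(1-s)R<r_0/2$, then
\[
\sup_{0<r\le R}\theta_{S_s}(x,r)\le\sup_{0<r\le r_0}\theta_V(x,r)+R\frac{\rcapa_1(S_s,B(x,r_0))}{\mu(B(x,r_0))}.
\]
We let $s\uparrow 1$, using Lemma \ref{lem:shrink}, and then let $r_0\to0$. This proves \eqref{eq:small}.

Choose $s_0<s_1<\ldots$ tending to $1$ such that $M(s_j)\le2^{-j}\delta$ and $c(s_j)+\mu(E_{s_j})\le2^{-j}$. Define
\[
z_j:=v^{s_j,s_{j+1}},\qquad u:=\sum_{j=0}^\infty z_j.
\]
By \eqref{eq:total}, the series converges in $\F$, and $\nu_u\le\sum_j\nu_{z_j}$.

In the open set $G\cap B(x,(1-s_j)R)$ we have $v>s_j$ a.e., and so $u^\wedge\ge j$ everywhere in this set. This proves (i). By Proposition \ref{prop:decay}, the set $\overline{I_{E_{s_0}}}^1$ does not contain $x$, and being $1$-finely closed, it is $1$-thin at $x$. Outside this set $u^\vee=0$ by \eqref{eq:densityzero}, which proves (ii). The quotient in (iii), with $\nu_u$ in place of $\Vert Du\Vert$, is at most
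\[
\sum_{j=0}^\infty\left(m_{E_{s_j}}(x,r)+r\frac{\nu_{z_j}(B(x,r))}{\mu(B(x,r))}\right).
\]
By Proposition \ref{prop:decay}, the $j$th term is at most $C2^{-j}$ for $r\le R/2$, and it tends to zero with $r$. Thus (iii) follows by dominated convergence.

Finally, let $0\le\varphi\in\BV_c(\Om)$, and let $O$ be open with $\supp\varphi\subset O\subset\Om$. Since $u^{j,j+1}=z_j$, the function $(u+\varphi)^{j,j+1}-z_j$ is nonnegative and belongs to $\BV_c(O)$. By (P2) and \eqref{eq:slices},
\[
\Vert Du\Vert(O)\le\nu_u(O)\le K\sum_{j=0}^\infty\Vert D(u+\varphi)^{j,j+1}\Vert(O)\le K\Vert D(u+\varphi)\Vert(O).
\]
It remains to take the infimum over $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts {\rm (a)} and {\rm (b)}]
Apply Proposition \ref{prop:existence} to the obstacle \eqref{eq:obstacle}, and then Proposition \ref{prop:stack} to the resulting potential. In part (b) we replace $u$ by $u^\vee$, which changes it only on a set of capacity zero.
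\end{proof}

\section{Newton-Sobolev superminimizers}\label{sec:sobolev}

In this section we study the endpoint $K=1$ in $N^{1,1}$. We work in $\R^n$, $n\ge2$. Unless indicated otherwise, integrals are over $\R^n$ with respect to Lebesgue measure, which is denoted by $|\cdot|$. Up to the choice of representatives $N^{1,1}(\R^n)=W^{1,1}(\R^n)$, and $g_v=|\nabla v|$.

To prove part (c), we add Lipschitz pieces to the obstacle one at a time, and need the solutions to converge strongly in $W^{1,1}(\R^n)$. For this we make the solutions strictly superminimizing, in a sense modeled on the weak inverse mean curvature flow of Huisken--Ilmanen \cite{HI}.

\begin{definition}
Let $\mathcal L$ be the class of compactly supported Lipschitz functions $\R^n\to[0,1]$. For $\psi\in\mathcal L$ and $0<\kappa\le1$, we call $u\in\mathcal L$ a \emph{$\kappa$-solution} with obstacle $\psi$ if $u\ge\psi$ and
\begin{equation}\label{eq:VI}
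\int(1+\kappa(v-u))|\nabla u|\le\int|\nabla v|\quad\textrm{for all }v\in\Lip_c(\R^n)\textrm{ with }v\ge\psi.
\end{equation}
\end{definition}

The existence proof uses Moser's $p$-harmonic approximation \cite{Mo}.

\begin{lemma}\label{lem:moser}
Let $0<\kappa\le1$, and let $\psi\in\mathcal L$ vanish outside $B(0,R_0)$. Then there is a $\kappa$-solution with obstacle $\psi$ that vanishes outside $B(0,e^\kappa R_0)$.
\end{lemma}

\begin{proof}
Let $1<p<2$ and $\alpha:=\kappa/(p-1)$. Let $w_p$ be the balayage of the bounded continuous function $e^{\alpha\psi}$, that is, its smallest $p$-superharmonic majorant in $\R^n$. This is a continuous weak supersolution of the $p$-Laplace equation, and it is $p$-harmonic in $\{w_p>e^{\alpha\psi}\}$; see \cite[Chapter 8]{HKM}. Put $u_p:=\alpha^{-1}\log w_p$, so that $\psi\le u_p\le1$.

Let $L\ge1$ be a Lipschitz constant of $\psi$. For $h\in\R^n$, the functions
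\[
y\mapsto e^{\alpha L|h|}w_p(y+h)\qquad\textrm{and}\qquad y\mapsto 1+e^\alpha(R_0/|y|)^{(n-p)/(p-1)}
\]
are $p$-superharmonic majorants of $e^{\alpha\psi}$, and hence of $w_p$. The first shows that $u_p$ is $L$-Lipschitz. The second shows that for $|y|>e^\kappa R_0$ we have $u_p(y)\le\alpha^{-1}\log2$ once $p$ is close to $1$. Thus along a sequence $p\downarrow1$, the functions $u_p$ converge locally uniformly to some $u\in\mathcal L$ with $u\ge\psi$ that vanishes outside $B(0,e^\kappa R_0)$.

Let $v$ be as in \eqref{eq:VI}, and let $0\le\zeta\in C_c^\infty(\R^n)$ equal $1$ near the supports of $u$ and $v$. The nonnegative measure $-\Delta_pw_p$ is carried by $\{u_p=\psi\}$, and on this set the test function $e^{-\kappa u_p}\zeta(v-u_p)$ is nonnegative. Since
\[
|\nabla w_p|^{p-2}\nabla w_p=\alpha^{p-1}e^{\kappa u_p}|\nabla u_p|^{p-2}\nabla u_p,
\]
we obtain
\[
\int\zeta(1+\kappa(v-u_p))|\nabla u_p|^p\le L^{p-1}\int\big(\zeta|\nabla v|+|v-u_p||\nabla\zeta|\big).
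\]
The weights $\zeta(1+\kappa(v-u_p))$ are nonnegative and converge uniformly, and $|\nabla u_p|^p\ge|\nabla u_p|-(p-1)$. Hence \eqref{eq:VI} follows by lower semicontinuity.
\end{proof}

If $\kappa$ is decreased while the obstacle is raised on a set of small capacity, then the solution is raised only on a set of small energy.

\begin{lemma}\label{lem:stability}
Let $0<\kappa\le1/4$. Let $a$ be a $4\kappa$-solution with some obstacle, and let $b$ be a $\kappa$-solution with obstacle $\psi$. If $0\le\xi\in\Lip_c(\R^n)$ and $\xi\ge1$ on $\{\psi>a\}$, then
\[
\int_{\{b>a\}}(|\nabla a|+|\nabla b|)\le\frac4\kappa\int|\nabla\xi|.
\]
\end{lemma}

\begin{proof}
Put $J_a:=\int_{\{b>a\}}|\nabla a|$, $J_b:=\int_{\{b>a\}}|\nabla b|$, and $\sigma:=\int|\nabla\xi|$. For $\tau>0$, let $h:=\min\{(b-a)_+,\tau\}$. We use $v=a+h$ in the inequality \eqref{eq:VI} for $a$, and $v=b-h+\tau\xi\ge\psi$ in the inequality for $b$. Since $|\nabla(a+h)|+|\nabla(b-h)|=|\nabla a|+|\nabla b|$ a.e., adding the two gives
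\[
4\kappa\int h|\nabla a|\le\kappa\int h|\nabla b|+\tau\sigma.
\]
Dividing by $\tau$ and letting $\tau\to0$, we get $4\kappa J_a\le\kappa J_b+\sigma$.

Next we use $v=\min\{a,b\}+\xi\ge\psi$ in the inequality for $b$. As $v-b\ge-\chi_{\{b>a\}}$, this gives $(1-\kappa)J_b\le J_a+\sigma$, and so $J_b\le2J_a+2\sigma$. The two estimates together imply $J_a\le\sigma/\kappa$ and $J_b\le3\sigma/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part {\rm (c)}]
Let $x=0$, and let $R$, $G$, $V$, $\eta$, and $\psi$ be as in \eqref{eq:obstacle}. By Proposition \ref{prop:stack}, it suffices to find a compactly supported $1$-potential $u\in N^{1,1}(\R^n)$ of $\psi$ in $\R^n$ with $u\ge\psi$ a.e. in $G$. The pointwise representative is then chosen as in part (b).

\emph{Step 1: construction.} Since $\Lip_c(V)$ is dense in $N_0^{1,1}(V)$ by \cite[Theorem 5.45]{BB}, we can write $\eta=\sum_{k\ge1}\eta_k$ a.e., where $\eta_k\in\Lip_c(V)$ and $\Vert\eta_k\Vert_{W^{1,1}(\R^n)}\le16^{-k}$ for $k\ge2$. Let
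\[
\xi_k:=2^{k+1}|\eta_k|,\qquad\psi_k:=\min\{(1-|\cdot|/R)_+,(\xi_k-1)_+\}\in\mathcal L.
\]
Then $\psi_k\le\psi$, and $\xi_k\ge1$ on $\{\psi_k>0\}$. At a.e. point of $G$ we have $|\eta_k|\ge2^{-k}$ for some $k$, and then $\psi_k=\psi$ at that point.

Let $u_0:=0$, which is a $1$-solution with obstacle $0$. For $k\ge 1$, let $u_k$ be a $4^{-k}$-solution with obstacle $\max\{u_{k-1},\psi_k\}$, given by Lemma \ref{lem:moser}. The sequence is increasing, and all its members vanish outside $B(0,eR)$. By Lemma \ref{lem:stability},
\[
\int|\nabla(u_k-u_{k-1})|\le4^{k+1}\int|\nabla\xi_k|\le2^{3-k}\quad\textrm{for }k\ge2.
\]
Thus $u_k\to u$ in $W^{1,1}(\R^n)$, where $0\le u\le1$, $u$ has compact support, and $u\ge\psi$ a.e. in $G$.

\emph{Step 2: a comparison inequality.} Let $\Psi_k:=\max\{0,\psi_1,\ldots,\psi_k\}\le u_k$. We show by induction that
\begin{equation}\label{eq:induction}
\int|\nabla u_k|\le\int|\nabla v|+\frac12\int(u_k-v)_+|\nabla u_k|\quad\textrm{if }\Psi_k\le v\in\Lip_c(\R^n).
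\end{equation}
The case $k=0$ is trivial. For $k\ge1$ and $0<\tau<1$, put $v_\tau:=(1-\tau)u_k+\tau v$, $\phi:=(u_k-v)_+$, and $h:=u_k-u_{k-1}$. We use $\max\{v_\tau,u_{k-1}\}$ in \eqref{eq:VI} for $u_k$, and $\min\{v_\tau,u_{k-1}\}$ in \eqref{eq:induction} for $u_{k-1}$. After adding and cancelling $\int|\nabla u_{k-1}|$, we have
\[
\int|\nabla u_k|\le\int|\nabla v_\tau|+\frac12\int\min\{\tau\phi,h\}|\nabla u_k|+\frac12\int(\tau\phi-h)_+|\nabla u_{k-1}|.
\]
As $|\nabla v_\tau|\le(1-\tau)|\nabla u_k|+\tau|\nabla v|$, it follows that
\[
\int|\nabla u_k|\le\int|\nabla v|+\frac12\int\min\{\phi,h/\tau\}|\nabla u_k|+\frac12\int(\phi-h/\tau)_+|\nabla u_{k-1}|.
\]
We let $\tau\to0$ and note that $\nabla u_{k-1}=\nabla u_k$ a.e. on $\{h=0\}$. This proves \eqref{eq:induction}.

The inequality extends to $v\in W^{1,1}(\R^n)$ with $v\ge\Psi_k$ a.e., by using $\max\{v_i,\Psi_k\}$ with smooth compactly supported $v_i\to v$. Letting $k\to\infty$, we conclude that
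\begin{equation}\label{eq:limit}
\int|\nabla u|\le\int|\nabla v|+\frac12\int(u-v)_+|\nabla u|
\end{equation}
for all $v\in W^{1,1}(\R^n)$ with $v\ge\min\{u,\psi\}$ a.e.

\emph{Step 3: $u$ is a $1$-potential.} Let $z=u^{s,t}$. For $0\le h\in W^{1,1}(\R^n)$, \eqref{eq:limit} with $v=u+(t-s)h$ and \eqref{eq:slices} give $\int|\nabla z|\le\int|\nabla(z+h)|$. By Lemma \ref{lem:P2}, (P2) holds with $K=1$.

Let $\zeta$ and $f$ be as in (P1), and define $Y$ and $Z=Z_t$ by \eqref{eq:YZ}. The function $v:=u+(t-s)(f-\zeta z)$ satisfies $v\ge u$ on $\{\psi>s\}$ and $v\ge\min\{u,s\}$ everywhere, so it can be used in \eqref{eq:limit}. By \eqref{eq:slices} and \eqref{eq:leibniz},
\[
\int|\nabla v|\le\int|\nabla u|+(t-s)(Y-Z_t).
\]
Moreover, $(u-v)_+\le(t-s)\zeta\chi_{\{u>s\}}$ and $\int_{\{u>s\}}\zeta|\nabla u|=(1-s)Z_1\le Z_1$. Hence $Z_t\le Y+Z_1/2$. The case $t=1$ gives $Z_1\le2Y$, and then $Z_t\le2Y$ for every $t\in(s,1]$. Therefore $\int|\nabla(\zeta z)|\le3Y$, and (P1) holds.
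\end{proof}

We turn to the counterexample. The weight is made slightly smaller on a sequence of null sets, so that any nonconstant Sobolev function can lower its energy by moving part of its variation onto one of them.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $|Dv|$ denote the Euclidean variation measure. For a continuous weight $\omega$ with values in $[1/2,1]$, the weighted space satisfies our standing assumptions, $N^{1,1}_{\loc}\subset W^{1,1}_{\loc}$, and $d\Vert Dv\Vert=\omega\,d|Dv|$.

\emph{Step 1: the weight.} Let $\eps_k:=4^{-k^2}$, $k\ge1$. Let $\mathcal Q_k$ be the finite family of open cubes of the grid $\eps_k^3\mathbb Z^n$ that lie in $(-k,k)^n$. For $Q\in\mathcal Q_k$, fix $\zeta_Q\in C_c^\infty(Q)$ with $0\le\zeta_Q\le1$ and $|Q\cap\{\zeta_Q<1\}|\le|Q|/k$. The set
\[
\mathcal C_Q:=\{f\in\BV(Q):\,|f|\le\eps_k^2,\ |Df|(Q)\le k\}
\]
is compact in $L^1(Q)$.

Let $\omega_1\equiv1$, and suppose that a continuous $\omega_k\colon\R^n\to(0,1]$ has been defined. We claim that for every $Q\in\mathcal Q_k$ and $f\in\mathcal C_Q$ there is $v\in\BV(Q)$ such that $|v|\le2\eps_k^2$, the measure $|Dv|$ is carried by a compact Lebesgue null subset of $\R^n$, and
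\begin{equation}\label{eq:good}
\int\zeta_Q\omega_k\,d|Dv|<\int\zeta_Q\omega_k\,d|Df|+\eps_k^2|Q|,\qquad\int|\nabla\zeta_Q||v-f|<\eps_k^2|Q|.
\end{equation}
Indeed, a mollification $\widetilde f$ of the zero extension of $f$ satisfies \eqref{eq:good}. Let $v:=\tau\lfloor\widetilde f/\tau+\sigma\rfloor$ with $\tau>0$ small and $\sigma\in(0,1)$, so that $|v-\widetilde f|\le\tau$. By the coarea formula, the average of $\int\zeta_Q\omega_k\,d|Dv|$ over $\sigma$ equals $\int\zeta_Q\omega_k|\nabla\widetilde f|$. Moreover, $|Dv|$ is carried by finitely many compact level sets of $\widetilde f$, and these are null sets for a.e. $\sigma$. A suitable $\sigma$ thus proves the claim.

For a fixed $v$, the functions $f\in\mathcal C_Q$ satisfying \eqref{eq:good} form a relatively open subset of $\mathcal C_Q$, by lower semicontinuity. By compactness, a finite list of functions $v$ serves all $f\in\mathcal C_Q$ and all $Q\in\mathcal Q_k$. Their variation measures are carried by one compact null set $N_k$. Take a continuous $\phi_k\colon\R^n\to[0,1]$ with $\phi_k=1$ on $N_k$ and $|\{\phi_k>0\}|<1/k$, and put
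\[
\omega_{k+1}:=(1-\eps_k\phi_k)\omega_k.
\]
These functions decrease uniformly to a continuous $\omega\ge1-\sum_k\eps_k\ge1/2$, and $\omega\le\omega_{k+1}\le\omega+2\eps_{k+1}$.

\emph{Step 2: the competitor.} Let $u\in W^{1,1}_{\loc}(\Om)$ be a $1$-superminimizer for the weight $\omega$, and suppose that $J:=\int_B|\nabla u|>0$ for some ball $B\Subset\Om$. Let $k$ be large. For each $Q\in\mathcal Q_k$ contained in $B$, let $f_Q\in\mathcal C_Q$ be the truncation of $u-u_Q$ at the levels $\pm\eps_k^2$, where $u_Q$ is the unweighted mean value. Choose $v_Q$ from the finite list so that \eqref{eq:good} holds. Summing over these cubes, we define
\[
\varphi:=\sum_Q\zeta_Q(v_Q-f_Q)\in\BV_c(B),\qquad|\varphi|\le3\eps_k^2.
\]
In $Q$ we have $u+\varphi=(u-f_Q)+(1-\zeta_Q)f_Q+\zeta_Qv_Q$ and $|\nabla(u-f_Q)|=|\nabla u|-|\nabla f_Q|$. Hence, as measures in $Q$,
\[
|D(u+\varphi)|\le\big(|\nabla u|-\zeta_Q|\nabla f_Q|+|\nabla\zeta_Q||v_Q-f_Q|\big)\,dx+\zeta_Q|Dv_Q|.
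\]
We integrate $\omega_{k+1}$, which equals $(1-\eps_k)\omega_k$ on $N_k$. By \eqref{eq:good},
\begin{align*}
\int_B\omega_{k+1}\,d|D(u+\varphi)|-\int_B\omega_{k+1}|\nabla u|
&\le2\eps_k^2|B|-\eps_k\sum_Q\int\zeta_Q(1-\phi_k)\omega_k|\nabla f_Q|\\
&\le2\eps_k^2|B|-\frac{\eps_k}{2}\int_{H_k}|\nabla u|,
\end{align*}
where $H_k:=\bigcup_Q\{\zeta_Q=1,\ \phi_k=0,\ |u-u_Q|<\eps_k^2\}$. The Poincar\'e inequality in cubes of side $\eps_k^3$ gives $\sum_Q|Q\cap\{|u-u_Q|\ge\eps_k^2\}|\le C(n)\eps_kJ$. Thus $|B\setminus H_k|\to0$, and so $\int_{H_k}|\nabla u|\to J$. Since $\eps_{k+1}/\eps_k\to0$, we conclude that
\[
\int_B\omega\,d|D(u+\varphi)|\le\int_B\omega|\nabla u|-\frac{\eps_kJ}{4}\quad\textrm{for large }k.
\]
Fix $\xi\in C_c^\infty(\Om)$ with $\xi\ge\chi_B$. The function $\varphi+3\eps_k^2\xi\in\BV_c(\Om)$ is nonnegative, and adding it to $u$ changes the weighted total variation by at most $3\eps_k^2\int|\nabla\xi|-\eps_kJ/4$. This is negative for large $k$, a contradiction.
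\end{proof}

\section{Application to $1$-strict subsets}\label{sec:strict}

In this section we return to a general space $X$ and prove Theorem \ref{thm:outer}. Recall that $W$ is a \emph{$1$-strict subset} of $U$ if some function in $N_0^{1,1}(U)$ equals $1$ on $W$. When $N$ is a single point, the next result is contained in \cite[Theorem 4.3]{L-NC}.

\begin{proposition}\label{prop:null}
Let $U$ be $1$-finely open, let $N\subset U$ satisfy $\capa_1(N)=0$, and let $\eps>0$. Then there are a $1$-finely open set $W$ with $N\subset W\subset U$ and a nonnegative $w\in N_0^{1,1}(U)$ such that $w=1$ on $W$ and $\Vert w\Vert_{N^{1,1}(X)}<\eps$.
\end{proposition}

\begin{proof}
Let $S:=X\setminus U$, and let $\delta'\in(0,\delta]$ be a small constant, to be fixed below. Then $N$ is the union of the sets
\[
N_k:=\{y\in N:\,\theta_S(y,r)\le\delta'\textrm{ for all }0<r\le1/k\},\quad k\in\N.
\]
Consider a ball $B=B(y_0,R)$ with $y_0\in N_k$ and $R<\min\{\frac1{2k},\frac1{16}\diam X\}$. Let $u\in N^{1,1}(X)$ be a $2$-potential of $\chi_{S\cap2B}$ in $4B$, given by Proposition \ref{prop:existence}, and let $E:=\{u>0\}$. By (P1) with $\zeta\equiv1$,
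\begin{equation}\label{eq:ball}
\int_Xg_{u^{0,t}}\,d\mu\le4\rcapa_1(S\cap2B,4B)\le C\delta'\frac{\mu(B)}R\quad\textrm{for }0<t\le1.
\end{equation}
Applying \eqref{eq:sobolev} and letting $t\to0$, we get $\mu(E)\le C\delta'\mu(B)$. By doubling, we can thus fix $\delta'=\delta'(C_d,C_P,\lambda)$ so that $m_E(y,R)\le\delta$ for all $y\in B$. Now Proposition \ref{prop:decay} applies, with $s=0$, at every point of $N_k\cap B$. It shows that $N_k\cap B$ is contained in the $1$-finely open set
\[
W_B:=(B\cap U)\setminus\overline{I_E}^1.
\]
By \eqref{eq:densityzero}, $u=u^\vee=0$ q.e. in $W_B$. Hence the function
\[
w_B:=(1-u^{0,1})(1-\dist(\cdot,B)/R)_+
\]
equals $1$ q.e. in $W_B$ and $0$ q.e. in $S$. After a modification on a set of capacity zero, these equalities hold at every point of the respective sets. Then $w_B\in N_0^{1,1}(U)$, and $\Vert w_B\Vert_{N^{1,1}(X)}\le C\mu(B)/R$ by \eqref{eq:ball} and \eqref{eq:leibniz}.

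Each $N_k$ has codimension one Hausdorff measure zero. By doubling, the balls in a covering can be taken to be centered in $N_k$. Thus we can cover $N_k$ by balls $B_{k,i}$ of the above type such that $\sum_i\Vert w_{B_{k,i}}\Vert_{N^{1,1}(X)}<2^{-k}\eps$. Then $W:=\bigcup_{k,i}W_{B_{k,i}}$ and $w:=\min\{1,\sum_{k,i}w_{B_{k,i}}\}$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:outer}]
By monotonicity, the infimum is at least $\rcapa_1(A,D)$. For the converse, suppose that $\rcapa_1(A,D)<\infty$ and let $0<\eps<1$. Choose a nonnegative $v\in N_0^{1,1}(D)$ with $v\ge1$ on $A$ and $\int_Xg_v\,d\mu<\rcapa_1(A,D)+\eps$. There is a set $N_0$ with $\capa_1(N_0)=0$ outside which $v$ is $1$-finely continuous, and then $\{v>1-\eps\}\setminus N_0$ is $1$-finely open. Let $W$ and $w$ be given by Proposition \ref{prop:null} for $U=\fint D$ and $N=A\cap N_0$. The set
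\[
V:=(\{v>1-\eps\}\setminus N_0)\cup W
\]
is $1$-finely open, and $A\subset V\subset D$. The test function $v/(1-\eps)+w$ gives
\[
\rcapa_1(V,D)\le\frac{\rcapa_1(A,D)+\eps}{1-\eps}+\eps,
\]
and the theorem follows by letting $\eps\to0$.
\end{proof}

\end{document}
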